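\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\pg}{\mathrm{PG}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}
\title{A computer-free classification of 8-dimensional\\ rank two commutative semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lavrauw and Rodgers showed by computer that a rank two commutative semifield of
dimension 8 over its centre is of Dickson or Cohen--Ganley type. We prove this
by hand, by comparing a few coefficients in one polynomial identity. Neither
character sum estimates nor a search is needed. The classifications of the
associated semifield flocks, translation ovoids and good eggs follow.
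\end{abstract}

\section{Introduction and motivation}

A finite \textit{semifield} is a finite division algebra with identity whose
multiplication need not be associative. A commutative semifield of dimension two
over its middle nucleus is a \textit{rank two commutative semifield} (R2CS).
These algebras correspond to semifield flocks of a quadratic cone, to translation
ovoids of the parabolic quadric in 4-space, and to good eggs;
see~\cite{LaPo} for a survey. The known examples are due to Dickson~\cite{Di},
to Cohen and Ganley~\cite{CoGa}, and to Penttila and Williams~\cite{PeWi}.

An R2CS of dimension $2n$ over its centre $\bbF_q$ determines a linear set of
internal points of a conic in $\pg(2,q^n)$. The case in which this set lies on a
line was settled by Thas~\cite{Th87}. In the remaining case Ball, Blokhuis and
Lavrauw~\cite{BaBlLa} proved that $q<4n^2-8n+2$, and Lavrauw~\cite{La} improved
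this for prime $q$. For $n=4$ these bounds leave the odd prime powers below 30.
Lavrauw and Rodgers~\cite{LaRo} dealt with them by successive computer searches
for sublines, subplanes and linear sets of rank 4. We know of no other proof of
their classification.

Here we give a direct proof, which uses none of these bounds or searches. It
rests on the fact that a square in $\bbF_{q^4}$, raised to the power
$(q^2+1)/2$, lies in $\bbF_{q^2}$. This produces a form of degree only $2q$ that
vanishes on $\bbF_q^4$, and such a form has many zero coefficients. The reduction
of polynomials that we use is Chevalley's~\cite{Ch}. Turning a condition on
squares into a polynomial identity is also an old idea; see Carlitz~\cite{Ca}.
From the theory of semifields we take only Theorems~\ref{thm:CG}
and~\ref{thm:Thas} below, which are also the starting point of~\cite{LaRo}. That
paper contains further computational results, on sublines, on subplanes and on
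dimension 10 over $\bbF_3$, which we neither use nor reprove.

Section~\ref{sec:prelim} attaches four conjugate quadratic cones to a semifield,
and Section~\ref{sec:cong} derives a congruence between them. In
Section~\ref{sec:centre} we deduce that the centre is $\bbF_3$ unless the
semifield is of Dickson type. Section~\ref{sec:three} treats this centre and
completes the classification (Theorem~\ref{thm:main}). The geometric
consequences are listed in Section~\ref{sec:impl}.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of~\cite{LaPo}, and classify semifields up to isotopy.
Let $\bbS$ be an R2CS of dimension 8 over its centre $\bbF_q$, so that its middle
nucleus is $F=\bbF_{q^4}$.

\begin{theorem}[Cohen and Ganley~\cite{CoGa}]\label{thm:CG}
The number $q$ is odd, and $\bbS$ is isomorphic to $F^2$ with the product
\[
(x,y)\circ(x',y')=\bigl(xy'+yx'+g(xx'),\ yy'+f(xx')\bigr),
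\]
where $f,g:F\to F$ are $\bbF_q$-linear and $g(t)^2+4tf(t)$ is a non-square for
all $t\ne0$.
\end{theorem}

Let $\eta$ be a non-square in $F$. The \textit{Dickson} semifields have $g=0$ and
$f(t)=\eta t^\theta$, with $\theta$ a nontrivial automorphism of $F$ over
$\bbF_q$. The \textit{Cohen--Ganley} semifields have $q=3$ and
\begin{equation}\label{eq:CG}
g(t)=t^3,\qquad f(t)=\eta t^9+\eta^{-1}t .
\end{equation}

Identify $F^3$ with the space of binary quadratic forms over $F$, and put
\[
W=\{tX^2-g(t)XY-f(t)Y^2 : t\in F\}.
\]
This is a 4-dimensional $\bbF_q$-space whose nonzero elements have non-square
discriminant $g(t)^2+4tf(t)$. The product in $\bbS$ is the product
$(xX+yY)(x'X+y'Y)$ taken modulo $W$.

\begin{theorem}[Thas~\cite{Th87}]\label{thm:Thas}
If $W$ does not span $F^3$ over $F$, then $\bbS$ is isotopic to a Dickson
semifield.
\end{theorem}

(In the language of~\cite{Th87}, a flock of odd order whose planes have a common
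point is linear or of Kantor--Knuth type. Linear flocks give fields, which are
not R2CS.) \textit{From now on we assume that $W$ spans $F^3$.}

Fix a non-square $\nu\in F$ and let $Q(w)=\nu\disc(w)$. Then
\begin{equation}\label{eq:square}
Q(w)\text{ is a nonzero square in $F$ for every nonzero }w\in W.
\end{equation}
Extend $Q$ to a quadratic form $Q_0$ on the 4-dimensional $F$-space
$V=W\otimes_{\bbF_q}F$. It has rank 3, and its radical $\langle p_0\rangle$ is
the kernel of the natural map $V\to F^3$. So $Q_0=0$ is a cone with vertex $p_0$.

\begin{lemma}\label{lem:iso}
Let $W'$ arise from a second semifield $\bbS'$ and also span $F^3$. If an
$\bbF_q$-linear bijection $W\to W'$ multiplies all discriminants by the same
constant, then $\bbS$ and $\bbS'$ are isotopic.
\end{lemma}
\begin{proof}
The $F$-linear extension of the bijection maps radical to radical. Hence it
induces a similarity of $(F^3,\disc)$ carrying $W$ to $W'$. Every such similarity
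is a linear substitution in $X,Y$ followed by multiplication by a scalar, and
these operations give isotopies.
\end{proof}

Let $\sigma$ be the map $w\otimes\lambda\mapsto w\otimes\lambda^q$ of $V$. Recall
that a $\sigma$-invariant subspace of $V$ is spanned by vectors of $W$. For a
polynomial $R$ on $V$, written in a basis of $W$, its \textit{conjugate} $R_i$ is
obtained by raising the coefficients to the power $q^i$. Indices are read modulo
4. Thus $Q_i(w)=Q(w)^{q^i}$ for $w\in W$, and the cone $Q_i$ has vertex
$p_i=\sigma^ip_0$. Let $B_i$ be the symmetric bilinear form with
$B_i(x,x)=Q_i(x)$.

We call a linear form $\ell$ on $V$ \textit{tangent} if $\ell=0$ is a tangent
plane of the cone $Q_0$. Tangent forms vanish at $p_0$. If $Q_0(x)=0$ and
$x\notin\langle p_0\rangle$, then $B_0(x,\cdot)$ is tangent. If $Q_0(x)\neq0$,
then completing the square gives
\begin{equation}\label{eq:complete}
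Q_0=Q_0(x)\,(u^2-D),\qquad u=B_0(x,\cdot)/Q_0(x),
\end{equation}
where $D$ is a nondegenerate quadratic form in two linear forms $y,z$ that vanish
on $\langle p_0,x\rangle$.

\begin{lemma}\label{lem:tan}\leavevmode
\begin{enumerate}
\item[(i)] On the kernel of a tangent form $\ell$, the form $Q_0$ is a non-square
times the square of a linear form. In particular $\ker\ell\cap W=0$.
\item[(ii)] The conjugates $\ell_0,\ell_1,\ell_2,\ell_3$ of a tangent form are
linearly independent.
\item[(iii)] If $p_0,p_2$ are independent and some tangent form vanishes at
$p_2$, then the four vertices form a basis of $V$.
\item[(iv)] Suppose in \eqref{eq:complete} that $\langle p_0,x\rangle$ is
$\sigma^2$-invariant and that $D_2$ is proportional to $D$. Then some tangent form
vanishes on $\langle p_0,x\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The image of $\ker\ell$ in $F^3$ consists of the multiples of one linear form,
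which we may take to be $Y$. Now $\disc(\alpha XY+\beta Y^2)=\alpha^2$.

(ii) The common kernel of the $\ell_i$ is $\sigma$-invariant and meets $W$
trivially, so it is zero.

(iii) The space $\langle p_0,p_2\rangle$ lies in $\ell_0=\ell_2=0$, and
$\langle p_1,p_3\rangle$ lies in $\ell_1=\ell_3=0$. Apply (ii).

(iv) Choose $y,z$ with $y_2=y$ and $z_2=z$. A multiple of $D$ then has
coefficients in $\bbF_{q^2}$, so $D$ splits over $F$. Its factors are tangent.
\end{proof}

\section{A congruence between the cones}\label{sec:cong}

We now turn \eqref{eq:square} into a statement about coefficients. Put
$m=(q-1)/2$, so that $(q^2+1)/2=(m+1)+mq$. By \eqref{eq:square},
\begin{equation}\label{eq:sub}
Q(w)^{(q^2+1)/2}\in\bbF_{q^2}\qquad\text{for all }w\in W.
\end{equation}
This says that the form
\[
G=Q_0^{m+1}Q_1^m-Q_2^{m+1}Q_3^m,
\]
of degree $2q$, vanishes on $W$. Write $G$ in coordinates for $W$, and repeatedly
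replace the $q$th power of a coordinate by the coordinate itself. The result has
degree less than $q$ in each variable and vanishes on $\bbF_q^4$, so it is zero.
Each replacement lowers the degree of a monomial. Hence a monomial of $G$ with all
exponents less than $q$ could never cancel, and so there is none. In other words,
\begin{equation}\label{eq:main}
Q_0^{m+1}Q_1^m\equiv Q_2^{m+1}Q_3^m ,
\end{equation}
where $\equiv$ denotes congruence modulo the ideal generated by the $q$th powers
of all linear forms. This ideal is generated by the $q$th powers of \textit{any}
four coordinates on $V$. So in any coordinates, even over an extension of $F$, a
monomial with all exponents less than $q$ has the same coefficient on the two
sides of \eqref{eq:main}.

Since $m=-\frac12$ in $F$, the binomial theorem gives
\begin{align}
(u^2-D)^{m+1}&\equiv-\tfrac12Du^{q-1}-\tfrac18D^2u^{q-3}+\cdots,\label{eq:e1}\\
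(v^2+2Av+C)^m&=v^{q-1}-Av^{q-2}+\tfrac12(3A^2-C)v^{q-3}+\cdots.\label{eq:e2}
\end{align}
The omitted terms involve lower powers of $u$ and of $v$ respectively. Only even
powers of $u$ occur in \eqref{eq:e1}.

\begin{lemma}\label{lem:distinct}
The points $\langle p_i\rangle$ are distinct.
\end{lemma}
\begin{proof}
If $\langle p_0\rangle=\langle p_1\rangle$, then this space contains a nonzero
vector of $W$, contrary to \eqref{eq:square}. By conjugation it remains to
exclude $\langle p_0\rangle=\langle p_2\rangle$. In that case
$\langle p_0,p_1\rangle$ is $\sigma$-invariant, so it contains a nonzero $w\in W$.
Each $Q_i$ has its vertex in this space and is nonzero at $w$. Therefore
$Q_0(p_1)$, $Q_2(p_1)$, $Q_1(p_0)$ and $Q_3(p_0)$ are nonzero.

Take $u,y,z,D$ as in \eqref{eq:complete} with $x=p_1$, and a fourth coordinate $v$
with $v(p_0)=1$ and $v(p_1)=0$. Then $Q_0$ and $Q_2$ are free of $v$, while $v^2$
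occurs in $Q_1$ and $Q_3$. Also $Q_2$ is a multiple of $u_2^2-D_2$, where $u_2$ is
a nonzero multiple of $u$ plus a form in $y,z$. By \eqref{eq:e1} and
\eqref{eq:e2}, the coefficients of $u^{q-1}v^{q-1}$ on the two sides of
\eqref{eq:main} are nonzero multiples of $D$ and $D_2$. So these forms are
proportional. By Lemma~\ref{lem:tan}(iv) a tangent form vanishes at $w$, which
contradicts Lemma~\ref{lem:tan}(i).
\end{proof}

We shall use two kinds of coordinates. In the first, $u,v,y,z$ are chosen so that
\[
p_2=(1,0,0,0),\qquad p_0=(0,1,0,0).
\]
Then $Q_0$ is free of $v$ and $Q_2$ is free of $u$. Put
\[
c=Q_0(p_2),\qquad h=Q_0(p_3).
\]
The coefficient of $u^2$ in $Q_0$ is $c$, that of $v^2$ in $Q_1$ is $h^q$, and
that of $u^2$ in $Q_3$ is $h^{q^3}$.

The second kind is available when the vertices form a basis. Let
$x_0,x_1,x_2,x_3$ be dual to $p_1,p_2,p_3,p_0$. These are the conjugates of $x_0$,
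so $t=x_0(w)$ identifies $W$ with $F$, and $x_i=t^{q^i}$ on $W$. With $c$ and $h$
as above,
\begin{equation}\label{eq:six}
Q_0=ax_0^2+bx_0x_1+cx_1^2+dx_0x_2+ex_1x_2+hx_2^2 .
\end{equation}

\section{Determining the centre}\label{sec:centre}

The aim of this section is to show that $q=3$, that $c\ne0$, and that the
coordinates \eqref{eq:six} are available. We distinguish two cases.

\subsection{The case $h\neq0$}\label{ss:hne}

Suppose first that $c=0$. Then $2B_0(p_2,\cdot)$ is tangent, and by
Lemma~\ref{lem:tan}(ii) we may take $y=2B_0(p_2,\cdot)$ and $z=y_2$. Up to
quadratic forms in $y,z$, we have $Q_0=uy$ and $Q_2=vz$. The monomial
$u^{m+1}v^{q-1}y^{m+1}$ has coefficient $h^{qm}\ne0$ on the left of
\eqref{eq:main}. But every monomial on the right is divisible by $z$ or by
$y^{q+1}$. This contradiction shows that $c\neq0$.

Take $u$ and $D$ as in \eqref{eq:complete} with $x=p_2$, and let $v=u_2$. Write
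\[
Q_1=h^q(v^2+2Av+C),\qquad A=\rho u+\lambda,\qquad
\tfrac12(3A^2-C)=\alpha u^2+Lu+M,
\]
where $\rho,\alpha\in F$, the forms $\lambda,L$ are linear in $y,z$, and $M$ is
quadratic in $y,z$. For some constant $\kappa\ne0$, congruence \eqref{eq:main}
reads
\[
(u^2-D)^{m+1}(v^2+2Av+C)^m\equiv\kappa\,(v^2-D_2)^{m+1}(u^2+2A_2u+C_2)^m .
\]
We compare four coefficients, using \eqref{eq:e1} and \eqref{eq:e2}. Note that if
$H$ is a form in $y,z$ of degree at most $q-2$, then $DH\equiv0$ implies $H=0$.
This is clear on taking $D=yz$ over an extension field.

\begin{enumerate}
\item The coefficient of $u^{q-1}v^{q-1}$ gives
\begin{equation}\label{eq:m0}
D=\kappa D_2 .
\end{equation}
By Lemma~\ref{lem:tan}(iv) and (iii), the vertices form a basis.

\item The coefficient of $u^{q-1}v^{q-2}$ is $\frac12D\lambda$ on the left. On the
right it is zero, because $q-2$ is odd. Hence $\lambda=0$, that is,
\begin{equation}\label{eq:m1}
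A=\rho u,\qquad A_2=\rho^{q^2}v .
\end{equation}

\item The coefficient of $u^{q-1}v^{q-3}$ is $-\frac12DM-\frac18\alpha D^2$ on the
left and $-\frac18\kappa D_2^2$ on the right. By \eqref{eq:m0},
\begin{equation}\label{eq:m2}
D\,(4M+\alpha D-D_2)\equiv0 .
\end{equation}

\item The coefficient of $u^{q-2}v^{q-3}$ is $-\frac18D^2L$ on the left. On the
right it is zero, because only odd powers of $v$ occur in $A_2(v^2-D_2)^{m+1}$.
Hence $D^2L\equiv0$.
\end{enumerate}

Suppose that $q\ge5$. The last two relations then show that $M$ is a multiple of
$D$ and that $L=0$. So $Q_1$ is the sum of a form in $u,v$ and a multiple of $D$.
This multiple is nonzero, since $Q_1$ has rank 3. As $D$ is nondegenerate, the
vertex $p_1$ satisfies $y=z=0$. Thus $p_1\in\langle p_0,p_2\rangle$, although the
vertices form a basis. Therefore $q=3$.

\subsection{The case $h=0$}\label{ss:h0}

Now $\ell=B_0(p_3,\cdot)$ is tangent, and $Q_1$ is $2v\ell_1$ plus a form in
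$u,y,z$. Here
\[
\ell_1=B_1(p_0,\cdot)=\alpha u+\beta y+\gamma z\neq0
\]
for some $\alpha,\beta,\gamma$. The coefficient of $v^m$ on the left of
\eqref{eq:main} is $2^mQ_0^{m+1}\ell_1^m$, while the right side has degree at most
$m$ in $u$. Consequently
\begin{equation}\label{eq:gap}
Q_0^{m+1}\ell_1^m\text{ has no term }u^iy^jz^k\text{ with }m<i<q\text{ and }j,k<q.
\end{equation}

If $c=0$, choose the coordinates so that $Q_0=uy+\delta z^2$, with $\delta\ne0$.
Each monomial of $Q_0^{m+1}$ has equal degrees in $u$ and $y$. So the coefficient
of $u^{m+1}yz^{2m}$ in \eqref{eq:gap} is $(m+1)\delta^m\alpha^m$, and $\alpha=0$.
The coefficient of $u^{m+1}y^{m+1}z^m$ is then $\gamma^m$, and $\gamma=0$.

If $c\ne0$, choose them, over an extension of $F$, so that $Q_0=c(u^2-yz)$. Each
monomial of $Q_0^{m+1}$ has equal degrees in $y$ and $z$. So the coefficient of
$u^{2m}y^{m+1}z$ is $-(m+1)c^{m+1}\beta^m$, and $\beta=0$. By symmetry $\gamma=0$.
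The monomial $u^{m+2}y^mz^m$ now has a nonzero coefficient. This forces
$m+2\ge q$, that is, $q=3$.

In both cases we have shown that
\begin{equation}\label{eq:polar}
\ell_1\text{ is proportional to }B_0(p_2,\cdot).
\end{equation}

Next we check that the vertices form a basis. For $c=0$ this is
Lemma~\ref{lem:tan}(iii). Let $c\neq0$, so that $q=3$, and suppose that the
vertices span a proper subspace. This subspace is $\sigma$-invariant, so a nonzero
linear form $\tau$ with $\tau_1=\tau$ vanishes on it. By Lemma~\ref{lem:tan}(ii)
we may rescale $\ell$ so that $\tau=\ell_0+\ell_1+\ell_2+\ell_3$. The form
$\ell_i$ vanishes at $p_i$ and $p_{i-1}$. Hence $(\ell_0,\ell_1,\tau)$ are
coordinates on $V/\langle p_0\rangle$, in which $p_2$ is a multiple of $(1,-1,0)$.
Since $\ell_0$ is the tangent at $p_3$ and $\tau(p_3)=0$, we can write
\[
Q_0=\ell_0(\alpha'\ell_0+\beta'\ell_1+\gamma'\tau)+\delta'\tau^2 .
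\]
Then $B_0(p_2,\cdot)$ is proportional to
$(2\alpha'-\beta')\ell_0+\beta'\ell_1+\gamma'\tau$. By \eqref{eq:polar},
$\gamma'=0$ and $\beta'=2\alpha'=-\alpha'$. So
$Q_0=\alpha'\ell_0(\ell_0-\ell_1)+\delta'\tau^2$, and $\ell_0-\ell_1$ is tangent.
Its four conjugates sum to zero, which contradicts Lemma~\ref{lem:tan}(ii).

We may therefore use \eqref{eq:six}, and \eqref{eq:polar} says that
\begin{equation}\label{eq:prop}
d^qx_1+e^qx_2\quad\text{and}\quad bx_0+2cx_1+ex_2
\quad\text{are nonzero and proportional.}
\end{equation}

It remains to exclude $c=0$. In that case $b=d=0$, so $Q_0=ax_0^2+ex_1x_2$. The
form $x_1$ is tangent, so $a$ is a non-square by Lemma~\ref{lem:tan}(i). The
polynomial
\[
(at^2+et^{q^2+q})^{(q^2+1)/2}
\]
has degree less than $q^4-1$. By \eqref{eq:sub} it equals its own $q^2$th power
modulo $t^{q^4}-t$. Multiplication by $q^2$ permutes the exponents modulo $q^4-1$
and fixes $q^2+1$. So the coefficient $a^{(q^2+1)/2}$ of $t^{q^2+1}$ lies in
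$\bbF_{q^2}$. This makes $a$ a square, a contradiction.

Together the two cases prove the following.

\begin{theorem}\label{thm:centre}
If $W$ spans $F^3$, then $q=3$, the four vertices form a basis of $V$, and
$c\neq0$.
\end{theorem}

\section{The semifields with centre $\bbF_3$}\label{sec:three}

Our last task is to find the coefficients in \eqref{eq:six} when $q=3$. With
$s=t^2$ we have
\begin{align*}
Q&=as+bs^2+cs^3+ds^5+es^6+hs^9,\\
Q^3&=a^3s^3+b^3s^6+c^3s^9+d^3s^{15}+e^3s^{18}+h^3s^{27}.
\end{align*}
Write $Q^5=Q^2Q^3=\sum_{k=5}^{45}\pi_ks^k$. Multiplying out in characteristic 3
gives $\pi_{43}=\pi_{44}=0$ and
\begin{align*}
\pi_7&=a^3(b^2-ac), & \pi_{23}&=-c^3dh-d^3(be+cd)-bce^3,\\
\pi_9&=a^3(c^2-ad)-ab^4, & \pi_{41}&=-dh^4,\\
\pi_{36}&=eh^2(e^2-ch), & \pi_{27}&=c^3h^2+d^3(e^2-ch)-ce^4 .
\end{align*}
By \eqref{eq:sub}, $Q^5$ equals its ninth power whenever $s^{40}=1$. Hence
$\pi_j=\pi_k^9$ whenever $j\equiv9k\pmod{40}$ and $6\le j,k\le44$. In particular,
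\begin{equation}\label{eq:pi}
\pi_{27}=\pi_{36}=0,\qquad \pi_7=0\iff\pi_{23}=0,\qquad \pi_9=0\iff\pi_{41}=0 .
\end{equation}

\medskip\noindent\textit{The case $h\neq0$ is impossible.}
We use only \eqref{eq:m0}--\eqref{eq:m2} and \eqref{eq:pi}. These are unchanged
when $Q$ is divided by a constant, so we may take $c=1$. In the notation of
Section~\ref{ss:hne},
\begin{gather*}
u=x_1-bx_0-ex_2,\qquad v=x_3-b^9x_2-e^9x_0,\\
D=(b^2-a)x_0^2-(be+d)x_0x_2+(e^2-h)x_2^2 .
\end{gather*}
By \eqref{eq:m1}, the form $\partial Q_1/\partial x_3=2h^3x_3+d^3x_1+e^3x_2$ is a
combination of $u$ and $v$. It must be $2h^3v+d^3u$, so
\begin{equation}\label{eq:two}
h^3e^9=d^3b,\qquad h^3b^9=e(e^2+d^3).
\end{equation}

Suppose that $e\neq0$. Then $\pi_{36}=0$ gives $h=e^2$. So $D_2$ has no term in
$x_0^2$, and by \eqref{eq:m0} neither has $D$. Thus $a=b^2$ and $be+d\ne0$. Now
$\pi_7=0$, so $\pi_{23}=-(be+d)(e^2+d^3)$ is zero, and $e^2+d^3=0$. Then
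\eqref{eq:two} gives first $b=0$ and next $e=0$, a contradiction.

So $e=0$. Then $b=0$ by \eqref{eq:two}, and $\pi_{27}=0$ gives $h=d^3$. We have
\[
D=-(ax_0^2+dx_0x_2+d^3x_2^2),
\]
and \eqref{eq:m0} forces $D_2=d^8D$ and $a=d^{19}$. From the expression for $Q_1$
we read off $h^3\alpha=a^3$ and $h^3M=x_2^2$. So \eqref{eq:m2} becomes
\[
D\bigl(x_2^2+(a^3-d^{17})D\bigr)\equiv0 .
\]
Its coefficient of $x_0^2x_2^2$ gives $a=(a^3-d^{17})(d^2-ad^3)$, that is,
\[
(d^{40}-1)(1-d^{20})=1 .
\]
But $d^{40}=\pm1$. The upper sign gives $0=1$, and the lower sign gives $d=0$.
Both are absurd.

\medskip\noindent\textit{The case $h=0$ gives the Cohen--Ganley semifields.}
Since $c\ne0$, relation \eqref{eq:prop} gives $b=0$, $d\neq0$ and $d^3e=-ce^3$. On
the other hand $\pi_{27}=e^2(d^3-ce^2)$ is zero. Hence $e=0$. Now
$\pi_{23}=-cd^4\ne0$, so $\pi_7\neq0$ and $a\neq0$. Finally $\pi_{41}=0$, so
$\pi_9=0$ and $ad=c^2$. With $\eta=d/c$ we obtain
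\[
Q=c\,(t^6+\eta t^{10}+\eta^{-1}t^2)=d\,(t^5-\eta^{-1}t)^2 .
\]
So $d$ is a square. The form $x_0$ is tangent and $Q_0=cx_1^2$ on its kernel, so
$c$ is a non-square by Lemma~\ref{lem:tan}(i). Hence $\eta$ is a non-square, and
$Q=c\,(g(t)^2+4tf(t))$ for the pair \eqref{eq:CG}. The space attached to that pair
spans $F^3$, because $t,t^3,t^9$ are independent functions on $F$. By
Lemma~\ref{lem:iso}, $\bbS$ is isotopic to a Cohen--Ganley semifield.

\medskip
With Theorems~\ref{thm:Thas} and~\ref{thm:centre}, this completes the proof of the
classification.

\begin{theorem}[first proved by computer in~\cite{LaRo}]\label{thm:main}
Every R2CS of dimension 8 over its centre is isotopic to a Dickson semifield, or
has centre $\bbF_3$ and is isotopic to a Cohen--Ganley semifield.
\end{theorem}

\section{Implications}\label{sec:impl}

The following consequences were drawn in~\cite{LaRo}. They no longer depend on a
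computation. Throughout, $q$ is odd. The proof above used only that $f$ and $g$
are $\bbF_q$-linear, so the kernels below may be larger than $\bbF_q$.

\subsection{Semifield flocks}
The semifield flocks of $\pg(3,q^4)$ with kernel containing $\bbF_q$ are those
with planes $tX_0-f(t)X_1+g(t)X_2+X_3=0$, $t\in F$, where $f$ and $g$ satisfy the
conditions in Theorem~\ref{thm:CG}; see~\cite{BaBlLa}.

\begin{corollary}
Such a flock is linear, of Kantor--Knuth type, or, for $q=3$, of Cohen--Ganley
type.
\end{corollary}

\subsection{Translation ovoids}
Semifield flocks correspond to translation ovoids of the parabolic quadric in
4-space~\cite{Lu}.

\begin{corollary}
A translation ovoid of $Q(4,q^4)$ with kernel containing $\bbF_q$ is an elliptic
quadric, a Kantor ovoid, or, for $q=3$, a Thas--Payne ovoid.
\end{corollary}

\subsection{Eggs}
The same flocks correspond to the good eggs of $\pg(15,q)$;
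see~\cite{Th99,LaPe}.

\begin{corollary}
A good egg of $\pg(15,q)$ is elementary, of Kantor--Knuth type, or, for $q=3$, of
Cohen--Ganley type.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{BaBlLa} S.~Ball, A.~Blokhuis and M.~Lavrauw, On the classification of
semifield flocks, \textit{Adv. Math.} 180 (2003), 104--111.
\bibitem{Ca} L.~Carlitz, A theorem on permutations in a finite field,
\textit{Proc. Amer. Math. Soc.} 11 (1960), 456--459.
\bibitem{Ch} C.~Chevalley, D\'emonstration d'une hypoth\`ese de M.~Artin,
\textit{Abh. Math. Sem. Univ. Hamburg} 11 (1935), 73--75.
\bibitem{CoGa} S.~D.~Cohen and M.~J.~Ganley, Commutative semifields, two
dimensional over their middle nuclei, \textit{J. Algebra} 75 (1982), 373--385.
\bibitem{Di} L.~E.~Dickson, On commutative linear algebras in which division is
always uniquely possible, \textit{Trans. Amer. Math. Soc.} 7 (1906), 514--522.
\bibitem{La} M.~Lavrauw, Sublines of prime order contained in the set of internal
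points of a conic, \textit{Des. Codes Cryptogr.} 38 (2006), 113--123.
\bibitem{LaPe} M.~Lavrauw and T.~Penttila, On eggs and translation generalised
quadrangles, \textit{J. Combin. Theory Ser. A} 96 (2001), 303--315.
\bibitem{LaPo} M.~Lavrauw and O.~Polverino, Finite semifields and Galois geometry,
in \textit{Current Research Topics in Galois Geometry}, Nova Science, 2011.
\bibitem{LaRo} M.~Lavrauw and M.~Rodgers, Classification of 8-dimensional rank two
commutative semifields, arXiv:1606.06151 (2016).
\bibitem{Lu} G.~Lunardon, Flocks, ovoids of $Q(4,q)$ and designs,
\textit{Geom. Dedicata} 66 (1997), 163--173.
\bibitem{PeWi} T.~Penttila and B.~Williams, Ovoids of parabolic spaces,
\textit{Geom. Dedicata} 82 (2000), 1--19.
\bibitem{Th87} J.~A.~Thas, Generalized quadrangles and flocks of cones,
\textit{European J. Combin.} 8 (1987), 441--452.
\bibitem{Th99} J.~A.~Thas, Generalized quadrangles of order $(s,s^2)$, III,
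\textit{J. Combin. Theory Ser. A} 87 (1999), 247--272.
\end{thebibliography}
\end{document}
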